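# The endemic phase of a host–parasite process with countably many types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit theorems for Markov population processes with countably many types are usually proved on bounded time intervals, but an endemic infection lasts for a time exponential in the number $N$ of hosts. We determine the mean endemic level in the host–parasite model of Barbour and Kafetzaki, for all supercritical parameter values. The proportion of uninfected hosts exceeds the reciprocal of the reproduction number, by a relative amount governed by the mean number $\theta$ of parasites transmitted per parasite. This amount has order $1/N$ only if $\theta<2$. It has the order of a smaller power of $1/N$ if $2<\theta<e$, and is asymptotic to $\pi^2/(2\log^2N)$ if $\theta>e$. When the deterministic equilibrium is attracting, the long-term fluctuations converge to a Brownian motion if $\theta\le2$, and to a Lévy process with no Gaussian part if $2<\theta<e$. We prove that the equilibrium attracts near the epidemic threshold, and that in general it need not.

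*Running head:* The endemic phase of a parasite model

## 1 Introduction

In diseases such as schistosomiasis, the infectivity of a host depends on the number of parasites it carries, and these loads vary greatly between hosts. The model of Barbour & Kafetzaki (1993) generates such variation by a simple mechanism. There are $N$ hosts, and parasites die independently at rate 1. Each infected host makes contacts at rate $\lambda$, with hosts chosen uniformly at random. A contact has no effect on a host that is already infected. An uninfected host contacted by a host with $l$ parasites acquires $S_l:=Y_1+\dots+Y_l$ parasites, where the $Y_i$ are independent copies of a non-negative integer valued random variable $Y$ with mean $\theta$.

Let $X^{N,j}$ be the number of hosts with $j$ parasites, and put $x^N:=X^N/N$. The transitions $X\to X+J$ are
$$
\begin{array}{lll}
J=e^{(j-1)}-e^{(j)} & \text{at rate } Njx^j, & j\ge1;\\[1ex]
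J=e^{(j)}-e^{(0)} & \text{at rate } N\lambda x^0\sum_{l\ge1}x^l\,\mathbf P[S_l=j], & j\ge1.
\end{array}
$$
The corresponding deterministic equations are
$$
\dot\xi^j=(j+1)\xi^{j+1}-j\xi^j+\lambda\xi^0\sum_{l\ge1}\xi^l\,\mathbf P[S_l=j],\quad j\ge1;\qquad \sum_{j\ge0}\xi^j=1. \tag{1.1}
$$

This model, with its extensions by Luchsinger (2001a,b), is one of the examples that prompted the general theory of Markov population processes with countably many types. Barbour & Luczak (2008, 2012a) proved laws of large numbers for such processes. Barbour & Luczak (2012b) added a central limit approximation, extending that of Kurtz (1971). It holds on a fixed time interval, under high moment conditions, and its limit at a deterministic equilibrium is an Ornstein–Uhlenbeck process.

In applications one wants to use these approximations throughout the endemic phase. With finitely many types and a stable equilibrium, this phase is exponentially long (Chazottes, Collet & Méléard 2019), and stationary expectations typically differ from their deterministic values by $O(1/N)$ (Gast 2017). Bansaye, de la Salle & Raoul (2026) give exponential estimates for exit times in a model with many types.

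Much less is known about the endemic phase of the present model. Barbour (1994) and Barbour, Heesterbeek & Luchsinger (1996) showed that the infection can invade if $R>1$, where
$$
R:=\lambda\theta\ \text{ if }\theta\le e;\qquad R:=\lambda e\log\theta\ \text{ if }\theta\ge e .
$$
If $R>1$, then (1.1) has one non-trivial equilibrium with finite mean load when $\theta<e$, and none when $\theta\ge e$ (Barbour & Kafetzaki 1993, Luchsinger 2001b). To our knowledge, the endemic level for $\theta\ge e$ has not been identified, and convergence to equilibrium for $\theta<e$ has been neither proved nor disproved.

Write $u_t:=x_t^{N,0}$ for the proportion of uninfected hosts, and set
$$
\Delta_t:=\int_0^t(Ru_s-1)\,ds,\qquad \delta_N(T):=T^{-1}\,\mathbf E\Delta_T .
$$
For $1<\theta<e$, let $p$ be the root greater than 1 of $\theta^{p-1}=p$. Our main result, Theorem 8.1, states that for every $R>1$, uniformly in $N^3\le T\le e^{c_1N}$,
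$$
\delta_N(T)\ \begin{cases}
\asymp N^{-1}, & \theta<2;\\
\asymp N^{-1}\log N, & \theta=2;\\
\asymp N^{1-p}, & 2<\theta<e;\\
\sim \pi^2/(8\log^2N), & \theta=e;\\
\sim \pi^2/(2\log^2N), & \theta>e.
\end{cases} \tag{1.2}
$$
Here $\asymp$ means that the ratio lies between positive constants. Thus the mean uninfected proportion always tends to $1/R$. However, for $\theta>9/4$ the error exceeds the order $N^{-1/2}$ of the central limit approximation, and for $\theta\ge e$ it decays only logarithmically.

No stability assumption is needed for (1.2). This matters, because solutions of (1.1) can oscillate for ever (Proposition 5.3). If $\theta<e$ and the equilibrium is attracting, as we prove it to be for $R$ near 1, then Theorem 8.2 gives the limit law of the fluctuations. It is Gaussian only if $\theta\le2$.

The regimes in (1.2) parallel those for the speed of a noisy travelling front. The logarithmic correction for pulled fronts was predicted by Brunet & Derrida (1997), and proved in particular models by Bérard & Gouéré (2010) and Mueller, Mytnik & Quastel (2011); see also Maillard (2016). The division into pulled, semi-pushed and fully pushed fronts was predicted by Birzu, Hallatschek & Korolev (2018). Tourniaire (2024) established semi-pushed behaviour for a branching Brownian motion without population regulation. These theorems do not apply here, since our contact rate is determined by random feedback, and immunity destroys monotonicity.

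### Basic approach

The infected hosts reproduce as in a branching process, with contact rate $b_t:=\lambda u_t$. The proof of (1.2) uses the feedback in only one way: the number of infected hosts stays between $cN$ and $N$.

For $\theta<e$, the total load $Z$ grows in mean at rate $Ru-1$. We replace $\log Z$ by a nearby function $\Theta$ whose drift is exactly $Ru-1-J$, where $J\ge0$ is due solely to the randomness of deaths and transmissions. Since $\Theta$ stays of logarithmic size, $\delta_N(T)$ is essentially the time average of $J$, which can be estimated directly. The construction adapts the product martingales of Neveu (1988). A complex version of $\Theta$ gives the fluctuations.

For $\theta\ge e$, we treat logarithmic loads as positions in a branching random walk, viewed in a frame whose speed depends on $b_t$. We then use test functions of the form $e^r\sin\omega r$, familiar from Kesten (1978) and Berestycki, Berestycki & Schweinsberg (2013), to show that the frame can move neither too slowly nor too fast.

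Section 2 contains the assumptions and preliminary results. Sections 3–6 concern $\theta<e$, and Section 7 concerns $\theta\ge e$. The theorems are assembled in Section 8.

## 2 Assumptions and preliminaries

**Standing assumptions**

We assume that $\theta>0$, that $\sigma^2:=\operatorname{Var}Y<\infty$, and that $R>1$. Let $M_t$ be the number of infected hosts and $Z_t$ the total number of parasites. The initial state satisfies
$$
M_0\ge c_0N,\qquad Z_0\le N^{C_0} \tag{2.1}
$$
for fixed $c_0,C_0>0$. Positive constants $c,C$ may change from line to line, and depend only on $\lambda$, $c_0$, $C_0$ and the law of $Y$. Throughout, $N$ is large. Put $\alpha:=1$ if $\theta\le e$ and $\alpha:=1/\log\theta$ if $\theta\ge e$, so that $R=\lambda\theta^\alpha/\alpha$.

**The generator**

List the loads of the infected hosts as $\mathbf l=(l_1,\dots,l_M)$, discarding zeros. With $b=\lambda u\in[0,\lambda]$, the generator is
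$$
\mathcal Ag(\mathbf l)=\sum_k l_k\{g(\mathbf l-e_k)-g(\mathbf l)\}+b\sum_k\{\mathbf Eg(\mathbf l,S_{l_k})-g(\mathbf l)\}. \tag{2.2}
$$
The total load is dominated by an increasing process with finite mean. Hence there is no explosion, and our uses of Dynkin's formula are justified by localization. If some parasites are marked, and offspring inherit the mark, then the marked loads evolve according to (2.2), with the same process $b$.

**Persistence**

**Lemma 2.1.** *There are $c_*,c_1>0$ such that $\tau:=\inf\{t:M_t<c_*N\}$ satisfies $\mathbf P[\tau\le e^{2c_1N}]\le e^{-c_1N}$.*

*Proof.* Choose $b_0<\lambda$ with $b_0\theta^\alpha>\alpha$, and such that $b_0\theta\log\theta<1$ if $\theta<e$. Consider the branching process obtained by fixing $b=b_0$ in (2.2), started from one host with one parasite. Let $m(t)$ be its expected number of infected hosts. We first show that $m(t)\to\infty$.

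Put $a_0:=b_0\theta$ if $\theta<e$, and $a_0:=\alpha$ otherwise. With $n:=\lfloor a_0t\rfloor$, we have $\theta^ne^{-t}\le C$. The expected number of chains of $n$ successive contacts in $[0,t]$ is $(b_0t)^n/n!$, and the contact times are uniform order statistics.

Given these times, the load along a chain is a branching process in a varying environment. Its mean is multiplied by $\theta$ at each contact, and decays at rate 1 in between. The $n+1$ spacings are exchangeable, and one of their cyclic shifts keeps this mean above $c\theta^ne^{-t}$ throughout. So this happens with probability at least $1/(n+1)$. In that case, the second moment of the final load is at most $Ct\theta^{-n}e^t$ times its squared mean, and the final load is positive with probability at least $c\theta^ne^{-t}/t$. Stirling's formula now gives
$$
\liminf_{t\to\infty}t^{-1}\log m(t)\ \ge\ a_0\log(eb_0\theta/a_0)-1\ >\ 0 .
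$$

Fix $t_0$ with $m(t_0)>3$. Put $\eta:=1-b_0/\lambda$ and $c':=\min\{c_0,\eta e^{-t_0}/2\}$. Suppose that $M_0\ge c'N$, and mark one parasite in each infected host. Until $M$ exceeds $\eta N$ we have $b\ge b_0$, so, by thinning contacts, the marked process contains $M_0$ independent copies of the branching process. Also, each parasite lives for a further time $t_0$ with probability $e^{-t_0}$, independently.

By Chernoff bounds, the following statements all hold except with probability $e^{-cN}$:

- $M_t\ge e^{-t_0}M_0/2$ on $[0,t_0]$;
- $M_{t_0}\ge2M_0$, if $M\le\eta N$ on $[0,t_0]$;
- $M_{t_0}\ge\eta e^{-t_0}N/2$ otherwise.

Hence $M_{t_0}\ge c'N$, and we can iterate. ∎

Since $|Ru-1|\le C$, stopping at $\tau$ changes $\delta_N(T)$ by only $O(e^{-c_1N})$ when $T\le e^{c_1N}$.

**An auxiliary random variable**

We use the following result (Durrett & Liggett 1983, Guivarc'h 1990, Liu 2000). Let $A_1,A_2$ be bounded positive random variables, and let $\mu(s):=\mathbf E(A_1^s+A_2^s)$ satisfy $\mu(1)=1$ and $\mu'(1)<0$. Then $W\overset{d}{=}A_1W'+A_2W''$ has a non-negative solution with mean 1, where $W',W''$ are copies of $W$, independent of each other and of $(A_1,A_2)$. For $s>1$, $\mathbf EW^s<\infty$ if and only if $\mu(s)<1$. If $\mu(p)=1$ for some $p>1$, and the $\log A_i$ are non-lattice, then $x^p\,\mathbf P[W>x]\to c_W\in(0,\infty)$.

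For $\theta<e$, we apply this with $A_1=U^\theta$ and $A_2=\theta U^\theta$, where $U$ is uniform on $[0,1]$. Then $\mu(s)=(1+\theta^s)/(1+\theta s)$, so that $p$ is as in the introduction. Put $p:=\infty$ if $\theta\le1$, and $\gamma:=\min\{p,2\}$. Note that $p>2$ exactly when $\theta<2$.

Since $\mathbf P[W=0]=\mathbf P[W=0]^2$, we have $W>0$ a.s. The Laplace transform $\varphi(s):=\mathbf Ee^{-sW}$ satisfies $\varphi(s)=\int_0^1\varphi(sv^\theta)\varphi(\theta sv^\theta)\,dv$, and hence
$$
\theta s\varphi'(s)=\varphi(s)\{\varphi(\theta s)-1\}. \tag{2.3}
$$
Thus $\varphi$ decays polynomially, and so $\mathbf E|\log W|<\infty$. Write $h(s):=\varphi''(s)=\mathbf E[W^2e^{-sW}]$. From (2.3) and its derivative,
$$
\varphi(s/2)\le C\varphi(s),\qquad s^2h(s)\le C\varphi(s),\qquad s>0. \tag{2.4}
$$
The function $h$ is decreasing. As $s\to0$,
$$
h(s)\sim\begin{cases}\mathbf EW^2=2/(2-\theta),&\theta<2;\\ 2c_W\log(1/s),&\theta=2;\\ c_W\,p\,\Gamma(2-p)\,s^{p-2},&2<\theta<e.\end{cases} \tag{2.5}
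$$
In particular, $h$ is regularly varying at 0, with index $\gamma-2>-1$. We define
$$
\varepsilon_N:=N^{-1}h(1/N),
$$
which has the order given in the first three lines of (1.2).

## 3 Controlling $Z$

In Sections 3–6 we take $\theta<e$, so that $Ru=\theta b$. Fix $\beta\in(1,2]$ so close to 1 that $q:=\max\{1,\theta^{\beta-1}\}<\beta$. Define
$$
P:=\sum_kl_k^\beta,\qquad V:=(P/N)(Z/N)^{-q}.
$$
Since $M\le N$, Hölder's inequality gives $V\ge(Z/N)^{\beta-q}$. We show that, whenever $M\ge c_*N$,
$$
\mathcal AV\le-(\beta-q)V+C. \tag{3.1}
$$

Regard $v:=PZ^{-q}$ as a function of real loads. Since $P\le Z^\beta$, its second derivative in any one coordinate $x$ is at most $Cx^{\beta-2}Z^{-q}$. Moreover,
$$
l\{(l-1)^\beta-l^\beta+\beta l^{\beta-1}\}\le Cl^{\beta-1},\qquad
\mathbf ES_l^\beta-(\theta l)^\beta\le(\mathbf ES_l^2)^{\beta/2}-(\theta l)^\beta\le Cl^{\beta-1}.
$$
So, when bounding $\mathcal Av$ from above, we may replace the death terms by $-\sum_kl_k\partial_kv$, and each $S_l$ by $\theta l$, at a total cost of at most $CZ^{1-q}$. By homogeneity, $-\sum_kl_k\partial_kv=-(\beta-q)v$.

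For the contact terms, put $x_k:=l_k/Z$, $w_k:=l_k^\beta/P$ and $g_k:=(1+\theta x_k)^{-q}$. These terms become
$$
bv\sum_k\{(1+\theta^\beta w_k)g_k-1\}\ \le\ bv\Bigl\{\theta^\beta\sum_kw_kg_k-q\theta\sum_kx_kg_k\Bigr\},
$$
by Bernoulli's inequality. Now $w_k/x_k$ increases with $l_k$, while $g_k$ decreases, so $\sum_kw_kg_k\le\sum_kx_kg_k$. Since $\theta^\beta\le q\theta$, the contact terms are non-positive. Multiplying by $N^{q-1}$, and using $Z\ge c_*N$, we obtain (3.1).

It follows from (2.1) and (3.1) that
$$
\mathbf E[V_t;\,t<\tau]\le C\qquad\text{for all }t\ge N/2. \tag{3.2}
$$
Also $\mathbf EV_{T\wedge\tau}\le V_0+CT$, so that, by Jensen's inequality,
$$
\mathbf E\log Z_{T\wedge\tau}\le C\log(NT),\qquad T\ge1. \tag{3.3}
$$

## 4 The drift of the logarithmic load

Let $W_1,W_2,\dots$ be independent copies of $W$. Define the function of the state
$$
\Pi(s):=\prod_k\varphi(sl_k)=\mathbf E_W\exp\Bigl\{-s\sum_kl_kW_k\Bigr\}.
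$$
By (2.2) and (2.3),
$$
\mathcal A\Pi(s)=(\theta b-1)s\Pi'(s)+D(s),\qquad D(s):=\Pi(s)\sum_k\mathcal E(s,l_k), \tag{4.1}
$$
where
$$
\mathcal E(s,l):=l\,\frac{\varphi(sl-s)-\varphi(sl)+s\varphi'(sl)}{\varphi(sl)}+b\{\mathbf E\varphi(sS_l)-\varphi(\theta sl)\}.
$$
Both terms of $\mathcal E$ are non-negative, because $\varphi$ is convex.

By Taylor's formula, the first term is at most $l\int_0^sxh(x)\,dx/\varphi(sl)$. If $l\ge2$, it is also at most $ls^2h(sl/2)/\varphi(sl)$. For the second term, we split according to whether $S_l\ge\theta l/2$ and use Chebyshev's inequality. This gives the bound
$$
Cls^2h(\theta sl/2)+Cl^{-1}\int_0^{\theta sl}xh(x)\,dx .
$$
Now $\int_0^\infty xh(x)\,dx=1$. By Karamata's theorem, $\int_0^yxh(x)\,dx\le Cy^2h(y)$ for bounded $y$. Using (2.4) as well, we find that $\mathcal E(s,l)\le Cls^2h(s)$ if $sl\le1$, and that $\mathcal E(s,l)\le C/l$ if $sl\ge1$ and $l\ge2$. Hence
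$$
\mathcal E(s,l)\le Csh(s)\min\{sl,1\}\quad(s\le1);\qquad \mathcal E(s,l)\le C/\varphi(s)\quad(s\ge1). \tag{4.2}
$$

Put $\Sigma:=\sum_k\min\{sl_k,1\}$. Then $\Pi(s)\le e^{-c\Sigma}$, and $\Sigma\ge Ms$ for $s\le1$. Thus, whenever $M\ge c_*N$,
$$
D(s)\le Csh(s)e^{-cNs}\quad(s\le1);\qquad D(s)\le CN\varphi(s)^{M-1}\quad(s\ge1). \tag{4.3}
$$
The range $s\ge1$ contributes only an exponentially small amount to the next integral, and Karamata's theorem gives
$$
J:=\int_0^\infty D(s)\,\frac{ds}s\ \le\ C\varepsilon_N. \tag{4.4}
$$

For a bound in the other direction, suppose also that $Z\le C_1N$. Then at least $c_*N/2$ infected hosts have load at most $2C_1/c_*$. For each of them, and for $1/N\le s\le2/N$, we have $\mathcal E(s,l)\ge\frac12ls^2h(sl)\ge c\varepsilon_N/N$. Since $\Pi(s)\ge e^{-sZ}$ by Jensen's inequality, it follows that
$$
J\ge c\varepsilon_N\qquad\text{if }M\ge c_*N\text{ and }Z\le C_1N. \tag{4.5}
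$$

Now define
$$
\Theta:=\mathbf E_W\log\sum_kl_kW_k=\int_0^\infty\{e^{-s}-\Pi(s)\}\,\frac{ds}s .
$$
By concavity, $\log Z+\mathbf E\log W\le\Theta\le\log Z$. Integrating (4.1) gives
$$
\mathcal A\Theta=Ru-1-J .
$$
Dynkin's formula, (3.3) and Lemma 2.1 therefore show that, for $N^3\le T\le e^{c_1N}$,
$$
\delta_N(T)=T^{-1}\,\mathbf E\int_0^{T\wedge\tau}J_t\,dt+O(N^{-2}). \tag{4.6}
$$
By (3.2), we can choose $C_1$ so that $\mathbf P[Z_t\le C_1N,\ t<\tau]\ge1/2$ for $N\le t\le T$. From (4.4)–(4.6), we conclude that
$$
\delta_N(T)\asymp\varepsilon_N. \tag{4.7}
$$

## 5 The deterministic equations

For a solution $\xi$ of (1.1), write $M_t:=1-\xi_t^0$ and $Z_t:=\sum_jj\xi^j_t$. Call $\xi$ *bounded and endemic* if it is defined for all $t\in\mathbb R$, and
$$
\inf_tM_t>0,\qquad \sup_t\sum_jj^\beta\xi_t^j<\infty .
$$
We express the attractivity of the equilibrium as follows.

**Condition S.** *Equation (1.1) has at most one bounded and endemic solution.*

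Put $\rho_t:=R\xi_t^0$. For any solution with finite mean, truncating the sum gives $\dot Z=(\rho-1)Z$. Let $\widehat Y$ have the size-biased law of $Y$. Then $j\,\mathbf P[S_l=j]=\theta l\,\mathbf P[\widehat Y+S_{l-1}=j]$. Hence $\pi^j_t:=j\xi^j_t/Z_t$ solves the forward equations of the non-explosive Markov chain on $\{1,2,\dots\}$ with transitions
$$
j\to j-1\ \text{ at rate }j-1;\qquad j\to\widehat Y+S_{j-1}\ \text{ at rate }\rho_t. \tag{5.1}
$$
The function $f(j):=j^{\beta-1}$ is concave and $\mathbf E\widehat Y<\infty$. So the generator $Q_t$ of this chain satisfies
$$
Q_tf\le\{\rho_t(q-1)-(\beta-1)\}f+C. \tag{5.2}
$$

**Lemma 5.1.** *Under Condition S, there is an equilibrium $\bar\xi$ with $\bar\xi^0=1/R$ such that $\sum_j(1+j)|x_t^{N,j}-\bar\xi^j|\to0$ in probability, uniformly in $N\le t\le2e^{c_1N}$.*

*Proof.* Take any sequence $t_N$ in this range. Each coordinate of $x^N_{t_N+\cdot}$ has bounded drift, and a martingale part whose variance on bounded intervals is $O(1/N)$. These processes are therefore tight, with continuous limits. By (3.2), the variables $P/N$ are tight, uniformly in time. Thus, at each fixed time, subsequential convergence holds in the stated norm. Every limit $\xi$ solves (1.1) on $\mathbb R$, and has $M_t\ge c_*$ by Lemma 2.1.

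For such a limit, put $V_t:=Z_t^{1-q}\pi_tf$. By Fatou's lemma, $\mathbf EV_t\le C$ for all $t$. By (5.2), $\dot V\le-(\beta-q)V+C$. Integrating from a time tending to $-\infty$ shows that $\sup_tV_t\le C$ a.s. Since $V\ge Z^{\beta-q}$, the limit is bounded and endemic.

So there is exactly one bounded and endemic solution. Its time shifts are also such solutions, so it is constant. Then $\dot Z=0$, which forces $\rho=1$. ∎

**Proposition 5.2.** *For each law of $Y$ with $\theta<e$, there is an $R^*>1$ such that Condition S holds for $1<R<R^*$.*

*Proof.* Take $R$ so close to 1 that $R(q-1)-(\beta-1)\le-(\beta-q)/2$. The constants in this proof do not depend on $R$. Let $\xi$ be bounded and endemic. Since $\rho_t\le R$, (5.2) gives $\sup_t\pi_tf\le C$.

Let $(P_s)$ be the semigroup of (5.1) with $\rho\equiv1$. State 1 is accessible from every state. By (5.2) and the Foster–Lyapunov criterion (Meyn & Tweedie 1993, Theorem 6.1), there is a stationary law $\pi^*$ such that $\|P_s(j,\cdot)-\pi^*\|_1\le Cf(j)e^{-cs}$. Writing $\widehat P$ for the kernel of the second transition in (5.1), Duhamel's formula gives
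$$
\pi_t-\pi^*=\int_0^\infty(\rho_{t-s}-1)\,\pi_{t-s}(\widehat P-I)P_s\,ds .
$$
Hence $\|\pi_t-\pi^*\|_1\le Cd$, where $d:=\sup_t|\rho_t-1|$.

Now $M_t=Z_tg_t$, where $g_t:=\sum_j\pi^j_t/j$. We have $c\le g_t\le1$ by Jensen's inequality, and $|g_t-g^*|\le Cd$, where $g^*$ is the value at $\pi^*$. Also $\dot Z/Z=\rho-1=R(M^*-M)$, where $M^*:=1-1/R$.

Since $\log Z$ is bounded, its supremum and infimum are each approached along times at which its derivative tends to zero. Along these times, $M_t\to M^*$. Thus both $\sup Z$ and $\inf Z$ are within $CM^*d$ of $M^*/g^*$. It follows that $|M_t-M^*|\le CM^*d$ for all $t$, so that $d\le C(R-1)d$. For $R$ close to 1, this forces $d=0$. Then $\pi_t=\pi^*$ and $Z_t=M^*/g^*$, which determines $\xi$. ∎

Condition S can fail. A host that receives a large batch of parasites stays immune long after it has ceased to be appreciably infectious. This creates a delay like the one that causes oscillation in the SIRS model of Hethcote, Stech & van den Driessche (1981).

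**Proposition 5.3.** *Let $\mathbf P[Y=n]=n^{-2}=1-\mathbf P[Y=0]$ and $\lambda=2n$, so that $R=2$. For all large $n$, (1.1) has a solution, with finitely supported initial state, such that $\liminf M_t<1/10$ and $\limsup M_t>7/10$. Condition S then fails.*

*Proof.* Fix a small $\eta>0$, and start from $\xi^n=\eta$, $\xi^0=1-\eta$. In this proof, $o(1)$ refers to $n\to\infty$. Write $u:=\xi^0$, $y:=Z/n$ and $Z^{(2)}:=\sum_jj(j-1)\xi^j$. Then
$$
\dot y=(2u-1)y,\qquad \dot Z^{(2)}\le-2Z^{(2)}+2nu(Z+n^{-2}Z^{(2)}),
$$
from which $Z^{(2)}\le nZ$ at all times. The rate $i$ of new infections therefore satisfies $2uy(1-1/n)\le i\le2uy$. Newly infected hosts have load at least $n$, and mean load at most $2n$. So the proportion of them still infected at age $a$ lies between $1-(1-e^{-a})^n$ and $\min\{1,2ne^{-a}\}$.

Suppose that $y=\eta$ and $M\le5\eta$ at some time, which we relabel as 0. Put $\ell:=\log n$ and $I_t:=\int_0^ti$. For $t\le0.9\ell$, we have $(1-o(1))I_t\le M_t\le I_t+5\eta$. Integrating $dy/dI$ then gives
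$$
y=I+\tfrac12\log(1-I)+O(\eta),
$$
as long as $I\le0.9$. The function $I+\frac12\log(1-I)$ is negative at $0.85$, so $I<0.85$. It exceeds $0.05$ on $[1/4,3/4]$, and $y$ increases while $I\le1/4$. Hence $I$ reaches $3/4$ within a time depending only on $\eta$. From then until $0.9\ell$, we have $M>7/10$ and $\dot y\le-y/3$.

Thus $y_t\le C_\eta e^{-t/3}$ on $[0,0.9\ell]$. Since $\dot y\le y$, we also have $y_t\le C_\eta n^{-0.1}$ on $[0.9\ell,1.1\ell]$. Infections that began before $0.05\ell$ contribute $o(1)$ to $M_t$ for $t\ge1.1\ell$, and the total incidence in $[0.05\ell,1.1\ell]$ is $o(1)$. Hence
$$
M_t\le o(1)+2\int_{1.1\ell}^ty_s\,ds,\qquad t\ge1.1\ell .
$$
While $M\le1/4$ we have $\dot y\ge y/2$, and so $M_t\le o(1)+4y_t$. Therefore $y$ rises to $\eta$ with $M\le5\eta$, and the cycle repeats.

For fixed $n$, the cycles have bounded length, and $Z$ is bounded away from 0 and $\infty$. Also $Z^{(2)}\le nZ$ and $M\ge Z^2/(Z^{(2)}+Z)$. So a limit of time shifts of $\xi$ is bounded, endemic and not constant. ∎

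## 6 From drift to fluctuations

Assume Condition S, and put $\bar Z:=\sum_jj\bar\xi^j$. For purely imaginary $z\ne0$, define
$$
\Theta_z:=\mathbf E_W\Bigl(\sum_kl_kW_k\Bigr)^z=1+\frac1{\Gamma(-z)}\int_0^\infty\{\Pi(s)-e^{-s}\}s^{-z-1}\,ds .
$$
Then $|\Theta_z|\le1$, and (4.1) gives
$$
\mathcal A\Theta_z=z(Ru-1)\Theta_z+J_z,\qquad J_z:=\frac1{\Gamma(-z)}\int_0^\infty D(s)s^{-z-1}\,ds. \tag{6.1}
$$
By (4.4), $|J_z|\le C_z\varepsilon_N$ before $\tau$.

Consider states converging to $\bar\xi$ in the norm of Lemma 5.1, so that $b\to1/\theta$. Since $\varphi(s)=1-s+o(s)$, we have $\Pi(t/N)\to e^{-t\bar Z}$ for each $t>0$. Hence $N^{-z}\Theta_z\to\bar Z^z$.

Taylor's formula with integral remainder and the regular variation of $h$ show that, for fixed $t$ and $l$,
$$
\frac{N\mathcal E(t/N,l)}{\varepsilon_N}\to t^\gamma\mathcal S(l),
$$
where
$$
\mathcal S(l):=\frac{l\{(l-1)^\gamma-l^\gamma+\gamma l^{\gamma-1}\}+\theta^{-1}\{\mathbf ES_l^\gamma-(\theta l)^\gamma\}}{\gamma(\gamma-1)} .
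$$
For fixed $t$, (4.2) bounds the left side by a constant multiple of $l$. We may therefore sum over hosts, and obtain
$$
\varepsilon_N^{-1}D(t/N)\to a\,(t\bar Z)^\gamma e^{-t\bar Z},\qquad a:=\bar Z^{-\gamma}\sum_{l\ge1}\bar\xi^l\mathcal S(l)>0. \tag{6.2}
$$
By (4.3) and Potter's bounds for $h$, we may also integrate over $t$. This gives
$$
J/\varepsilon_N\to a\Gamma(\gamma),\qquad J_z/\varepsilon_N-\Psi(z)\Theta_z\to0,\qquad\text{where }\ \Psi(z):=a\,\frac{\Gamma(\gamma-z)}{\Gamma(-z)} . \tag{6.3}
$$

These quantities are bounded before $\tau$. By Lemmas 2.1 and 5.1, the limits (6.3) thus hold in $L^1$ along the stopped process, uniformly in $N\le t\le2e^{c_1N}$. In particular, (4.6) gives
$$
\delta_N(T)\sim a\Gamma(\gamma)\varepsilon_N. \tag{6.4}
$$

Now fix $t>0$, take $s$ with $N\le s\le s+t/\varepsilon_N\le2e^{c_1N}$, and apply Dynkin's formula to
$$
\Theta_z(s+v)\exp\{-z(\Delta_{s+v}-\Delta_s)-\varepsilon_N\Psi(z)v\},\qquad0\le v\le t/\varepsilon_N,
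$$
stopped at $\tau$. By (6.1) and (6.3), the integral of its drift tends to zero in $L^1$. At both ends of the interval, $N^{-z}\Theta_z\to\bar Z^z$ in probability. Hence
$$
\mathbf E\bigl[e^{-z(\Delta_{s+t/\varepsilon_N}-\Delta_s)}\,\big|\,\mathcal F_s\bigr]\to e^{t\Psi(z)}\quad\text{in }L^1, \tag{6.5}
$$
uniformly in $s$.

## 7 The logarithmic correction

We now take $\theta\ge e$, so that $\theta^\alpha=e$. Put $L:=\log N$. Put $\chi:=\pi$ if $\theta>e$, and $\chi:=\pi/2$ if $\theta=e$. For a small $\omega>0$, define
$$
B_t:=\int_0^tb_s\,ds,\qquad \zeta_t:=(1-\omega^2/2)\,eB_t-\alpha t .
$$
Since $eb=\alpha Ru$,
$$
\mathbf E\zeta_T=\alpha T\{(1-\omega^2/2)(1+\delta_N(T))-1\}. \tag{7.1}
$$

Give a host with load $l$ the height $r=\alpha\log l-\zeta_t$. If loads decayed at rate 1 and were multiplied by exactly $\theta$ at a contact, a host would contribute $b\,\mathcal DF(r)$ to the drift of $\sum_kF(r_k)$, where
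$$
\mathcal DF(r):=F(r+1)-(1-\omega^2/2)\,eF'(r).
$$
For $F=e^r\psi$, we have
$$
\mathcal DF=e^{r+1}\bigl\{\psi(r+1)-\ps(r)-\psi'(r)+\tfrac12\omega^2(\psi(r)+\psi'(r))\bigr\}.
$$
Taylor's formula thus shows that, for any $s_0$,
$$
\psi(r)=\sin\omega(r+s_0)\pm2\omega\quad\Longrightarrow\quad\pm\,\mathcal D(e^r\psi)\ge\tfrac13\omega^3e^{r+1}. \tag{7.2}
$$

**The lower bound**

Let $L_1:=L+4\log L$, and let $A$ be a large constant.

- If $\theta>e$, take $\omega:=\pi/(L_1+2A+1)$ and $s_0:=A$.
- If $\theta=e$, take $\omega:=\pi/\{2(L_1+A+1)\}$ and $s_0:=\pi/(2\omega)$.

Let $\psi$ be as in (7.2), with the minus sign. On $[0,L_1+1]$, we have $\psi\ge A\omega/2$ and $|\psi'|+|\psi''|\le4\psi/A$. If $\theta=e$, then also $\psi',\psi''\le0$ there.

Define $f(x):=x^\alpha\psi(\alpha\log x)$ for $1\le x\le e^{(L_1+1)/\alpha}$. Extend it by $f(x):=xf(1)$ on $[0,1]$, and by its tangent on the right. In the middle range, with $r=\alpha\log x$,
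$$
xf'=\alpha e^r(\psi+\psi'),\qquad x^2f''=\alpha e^r\{(\alpha-1)\psi+(2\alpha-1)\psi'+\alpha\psi''\}.
$$
So, for $A$ large enough, $f$ is increasing and concave on $[0,\infty)$. Put $F(r):=f(e^{r/\alpha})$ for all real $r$. Then
$$
F'(r)\ge c\omega e^{L_1}\ge cNL^3,\qquad r\ge L_1. \tag{7.3}
$$

We now move the frame up whenever the highest host would otherwise exceed $L_1$. That is, we set
$$
\eta_t:=\sup_{s\le t}\bigl(\alpha\log\max_kl_k(s)-\zeta_s-L_1\bigr)^+,\qquad r_k:=\alpha\log l_k-\zeta_t-\eta_t\le L_1,
$$
and $G_t:=\sum_kF(r_k)$.

First ignore the changes in $\eta$. Since $f$ is concave, randomness in deaths and transmissions can only reduce the drift. So host $k$ contributes at most $b\,\mathcal DF(r_k)$. This is non-positive for $0\le r_k\le L_1$, by (7.2), and is at most $\lambda F(1)\le C$ for $r_k\le0$.

An increase $d\eta$, whether continuous or by a jump, lowers every $F(r_k)$. By (7.3), it lowers that of the highest host by at least $cNL^3\,d\eta$. Hence
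$$
0\le\mathbf EG_T\le G_0+CNT-cNL^3\,\mathbf E(\eta_T-\eta_0).
$$
Since $G_0\le N^2L^4$ and $\eta_0\le CL$, we have $\mathbf E\eta_T\le CTL^{-3}$ for $T\ge N^3$.

If any host is infected at time $T$, then $\zeta_T\ge-L_1-\eta_T$. Lemma 2.1 therefore gives $\mathbf E\zeta_T\ge-CTL^{-3}$. By (7.1),
$$
\delta_N(T)\ge\frac{\chi^2}{2L^2}-\frac{C\log L}{L^3}. \tag{7.4}
$$

**The upper bound**

We now use different parameters:
$$
K:=12\log L,\qquad L_2:=L-(2+3/\alpha)K,\qquad\omega:=\chi/(L_2-4K).
$$
With this $\omega$, let $\nu:=\inf\{t:\zeta_t=-1\}$. We show that, from any state with $M\ge c_*N$,
$$
\mathbf P[\nu>L^5]\le2/N. \tag{7.5}
$$
The idea is that, if $\zeta$ stayed above $-1$, there would have to be more than $N$ infected hosts.

Mark one parasite in each infected host. Until the end of the proof of (7.5), loads are marked loads, so that all initial heights are 0. For $0\le t\le L^5$, put
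$$
\psi_t(r):=\sin\omega(r+s_0)+2\omega+tL^{-10},
$$
where $s_0:=-K-3$ if $\theta>e$, and $s_0:=\pi/(2\omega)-3K$ if $\theta=e$. Let $H_t$ be the interval of positivity of $\psi_t$ that contains $K+2$. It lies below $L_2$.

Put $F^*(r):=k_0e^{r/\alpha}\mathbf 1_{\{r\le2K\}}$, where $k_0:=e^{-3K/\alpha}$ if $\theta>e$, and $k_0:=\psi_0(K+1)$ if $\theta=e$. Below its cut-off, $F^*$ is linear in the load. Define
$$
F_t(r):=\max\{F^*(r),\ e^r\psi_t(r)\mathbf 1_{H_t}(r)\}.
$$
The first term is at least as large as the second for $r\le K$, and the second is the larger on $[K+2,2K]$. To see this when $\theta>e$, note that $\psi_t(K)<0$ and that $\psi_t\ge\omega$ on $[K+2,2K]$. When $\theta=e$, note that $\psi_t$ increases on $H_t\cap(-\infty,3K]$, with slope of order $K\omega^2\gg L^{-5}$ near $K$. In particular, $F_t$ is locally Lipschitz.

Let $G_t:=\sum_kF_t(r_k)$, and let
$$
\kappa_t:=L^{-12}e^{-L_2}\exp\{-\tfrac14\omega^3B_t+tL^{-10}\}.
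$$
Note that $\kappa_te^r\le2L^{-12}$ for $r\le L_2$. We claim that $e^{-\kappa_tG_t}$ is a supermartingale up to time $\nu\wedge L^5$.

Its drift is $-\kappa_te^{-\kappa_tG_t}\sum_kd_k$. For a host with load $l$ and height $r$, writing $F[l']$ for the value of $F_t$ at load $l'$,
$$
d_k=\frac{\dot\kappa}{\kappa}F_t(r)+\partial_tF_t(r)-\dot\zeta F_t'(r)+\frac l\kappa\bigl(1-e^{\kappa(F[l]-F[l-1])}\bigr)+\frac b\kappa\,\mathbf E\bigl(1-e^{-\kappa F[S_l]}\bigr).
$$
This expression can only decrease if $F[l-1]$ and $F[S_l]$ are replaced by smaller values. At almost every time, the derivatives are those of a branch attaining the maximum in $F_t$. There are three cases.

*(a) $r\le K+2$ and $F_t(r)=F^*(r)$.* Replace $F_t$ by $F^*$ at the destinations. The cut-off at $2K$ matters only if $S_l>le^{K-2}$, and $\mathbf E[S_l;\,S_l>le^{K-2}]\le Cle^{-K}$. Using $1-e^{-x}\ge x-x^2$ for small $|x|$, we obtain
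$$
d_k\ge F^*(r)\bigl[L^{-10}-CL^{-12}+b\{\theta-(1-\omega^2/2)e/\alpha-\tfrac14\omega^3\}\bigr].
$$
This is non-negative, because $\theta=e^{1/\alpha}\ge e/\alpha$.

*(b) $r\ge K$, $r\in H_t$ and $F_t(r)=e^r\psi_t(r)$.* Since $\zeta\ge-1$, we have $l\ge e^{K-1}\ge cL^{12}$. Except with probability $C/l$, $S_l$ lies in $[\theta l/2,2\theta l]$, and on the exceptional event we use only $F_t\ge0$. The remaining destinations are within distance 2 of $H_t$, where $F_t\ge e^r\psi_t$. Second-order Taylor expansion in the load, with errors $O(e^r/l)$, together with (7.2), gives
$$
d_k\ge e^r\bigl[L^{-10}-CL^{-12}+b\omega^3(\tfrac13e-\tfrac12)\bigr]\ge0 .
$$

*(c) $F_t(r)=0$.* Then $F_t$ is at its minimum, so $d_k\ge0$.

This proves the claim. Initially, $\kappa_0G_0\ge\kappa_0c_*Nk_0\ge c_*L^{12}\ge L$. On the event $\{\nu>L^5\}$, we have $B_{L^5}\ge cL^5$, so that $\kappa_{L^5}\le e^{-cL^2}$. Also $G_t\le2N^2$ at all times, since there are at most $N$ hosts. Hence $e^{-\kappa G}\ge1/2$ at time $L^5$ on this event, and optional stopping gives (7.5).

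Now divide time into cycles. A cycle ends when $\zeta$ has fallen by 1 from its value at the start of the cycle, or after time $L^5$, whichever comes first. Since $\dot\zeta\ge-1$, each cycle lasts for time at least 1. During a cycle, $\zeta$ increases by at most $CL^5$.

By (7.5) and the strong Markov property, a cycle begun before $\tau$ has a positive increment with probability at most $2/N$. Therefore
$$
\mathbf E\zeta_T\le CL^5\{1+(T+1)/N\}+CT\,\mathbf P[\tau\le T].
$$
By (7.1), for $N^3\le T\le e^{c_1N}$,
$$
\delta_N(T)\le\frac{\chi^2}{2L^2}+\frac{C\log L}{L^3}. \tag{7.6}
$$

## 8 The final approximation

Combining (2.5), (4.7), (7.4) and (7.6) gives the main theorem.

**Theorem 8.1.** *Suppose that $Y$ has finite variance, that $R>1$, and that the initial states satisfy (2.1). Then there is a $c_1>0$ such that the following hold as $N\to\infty$, uniformly in $N^3\le T\le e^{c_1N}$.*

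*(i) If $\theta<2$, then $\delta_N(T)\asymp N^{-1}$.*

*(ii) If $\theta=2$, then $\delta_N(T)\asymp N^{-1}\log N$.*

*(iii) If $2<\theta<e$, then $\delta_N(T)\asymp N^{1-p}$, where $p\in(1,2)$ solves $\theta^{p-1}=p$.*

*(iv) If $\theta\ge e$, then*
$$
\delta_N(T)=\frac{\chi^2}{2\log^2N}+O\Bigl(\frac{\log\log N}{\log^3N}\Bigr),
$$
*where $\chi=\pi/2$ if $\theta=e$, and $\chi=\pi$ if $\theta>e$.*

The next theorem follows from (6.4), and from (6.5) applied to successive increments.

**Theorem 8.2.** *Suppose in addition that $\theta<e$ and that Condition S holds, as it does for $1<R<R^*$. Let $\varepsilon_N$ and $\gamma$ be as in Section 2, and $a$ as in (6.2). Then $\delta_N(T)\sim a\Gamma(\gamma)\varepsilon_N$, uniformly in the same range of $T$. For any sequence $N\le t_N\le e^{c_1N}$, the processes*
$$
\int_{t_N}^{t_N+t/\varepsilon_N}(Ru_s-1)\,ds,\qquad t\ge0,
$$
*converge in finite-dimensional distributions to the Lévy process $H$ with*
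$$
\mathbf Ee^{-zH_t}=\exp\{at\,\Gamma(\gamma-z)/\Gamma(-z)\},\qquad z\in i\mathbb R .
$$
*If $\theta\le2$, then $H$ is a Brownian motion with drift $a$ and variance parameter $2a$, and $a=(1+\sigma^2/\theta)/(2\bar Z)$. If $2<\theta<e$, then $H$ has no Gaussian part, and its jumps have size $-\log(1+x)$, with intensity $a\,x^{-1-p}\,dx/\Gamma(-p)$ on $x>0$.*

The last statement uses the identity
$$
\frac{\Gamma(p-z)}{\Gamma(-z)}=\frac1{\Gamma(-p)}\int_0^\infty\{(1+x)^z-1-zx\}\,x^{-1-p}\,dx,\qquad1<p<2 .
$$

As an illustration, suppose that $Y$ is constant. If $Y\equiv1$ and all loads are 1, the model is the logistic SIS epidemic, and Theorem 8.2 gives the classical value $\delta_N\sim R/\{(R-1)N\}$. If $Y\equiv2$, the error has order $N^{-1}\log N$. If $Y\equiv3$, the mean uninfected proportion tends to $1/(\lambda e\log3)$, with relative error asymptotic to $\pi^2/(2\log^2N)$. This last expression is still about 2.6% for a million hosts.

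We have not determined the limit law of the fluctuations for $\theta\ge e$, nor the full set of parameters for which Condition S holds. The models of Luchsinger with host mortality are also not covered.

## References

Bansaye, V., de la Salle, V. & Raoul, G. (2026). Metastability of a stochastic competitive model with large phenotypic diversity. arXiv:2612.01338.

Barbour, A. D. (1994). Threshold phenomena in epidemic theory. In *Probability, Statistics and Optimisation* (F. P. Kelly, ed.), Wiley.

Barbour, A. D., Heesterbeek, J. A. P. & Luchsinger, C. J. (1996). Thresholds and initial growth rates in a model of parasitic infection. *Ann. Appl. Probab.* **6**, 1045–1074.

Barbour, A. D. & Kafetzaki, M. (1993). A host–parasite model yielding heterogeneous parasite loads. *J. Math. Biol.* **31**, 157–176.

Barbour, A. D. & Luczak, M. J. (2008). Laws of large numbers for epidemic models with countably many types. *Ann. Appl. Probab.* **18**, 2208–2238.

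Barbour, A. D. & Luczak, M. J. (2012a). A law of large numbers approximation for Markov population processes with countably many types. *Probab. Theory Related Fields* **153**, 727–757.

Barbour, A. D. & Luczak, M. J. (2012b). Central limit approximations for Markov population processes with countably many types. *Electron. J. Probab.* **17**.

Bérard, J. & Gouéré, J.-B. (2010). Brunet–Derrida behavior of branching-selection particle systems on the line. *Comm. Math. Phys.* **298**, 323–342.

Berestycki, J., Berestycki, N. & Schweinsberg, J. (2013). The genealogy of branching Brownian motion with absorption. *Ann. Probab.* **41**, 527–618.

Birzu, G., Hallatschek, O. & Korolev, K. S. (2018). Fluctuations uncover a distinct class of traveling waves. *Proc. Natl. Acad. Sci. USA* **115**, E3645–E3654.

Brunet, É. & Derrida, B. (1997). Shift in the velocity of a front due to a cutoff. *Phys. Rev. E* **56**, 2597–2604.

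Chazottes, J.-R., Collet, P. & Méléard, S. (2019). On time scales and quasi-stationary distributions for multitype birth-and-death processes. *Ann. Inst. H. Poincaré Probab. Statist.* **55**, 2249–2294.

Durrett, R. & Liggett, T. M. (1983). Fixed points of the smoothing transformation. *Z. Wahrsch. Verw. Gebiete* **64**, 275–301.

Gast, N. (2017). Expected values estimated via mean-field approximation are $1/N$-accurate. *Proc. ACM Meas. Anal. Comput. Syst.* **1**.

Guivarc'h, Y. (1990). Sur une extension de la notion de loi semi-stable. *Ann. Inst. H. Poincaré Probab. Statist.* **26**, 261–285.

Hethcote, H. W., Stech, H. W. & van den Driessche, P. (1981). Nonlinear oscillations in epidemic models. *SIAM J. Appl. Math.* **40**, 1–9.

Kesten, H. (1978). Branching Brownian motion with absorption. *Stochastic Process. Appl.* **7**, 9–47.

Kurtz, T. G. (1971). Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. *J. Appl. Probab.* **8**, 344–356.

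Liu, Q. (2000). On generalized multiplicative cascades. *Stochastic Process. Appl.* **86**, 263–286.

Luchsinger, C. J. (2001a). Stochastic models of a parasitic infection, exhibiting three basic reproduction ratios. *J. Math. Biol.* **42**, 532–554.

Luchsinger, C. J. (2001b). Approximating the long-term behaviour of a model for parasitic infection. *J. Math. Biol.* **42**, 555–581.

Maillard, P. (2016). Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. *Probab. Theory Related Fields* **166**, 1061–1173.

Meyn, S. P. & Tweedie, R. L. (1993). Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes. *Adv. Appl. Probab.* **25**, 518–548.

Mueller, C., Mytnik, L. & Quastel, J. (2011). Effect of noise on front propagation in reaction-diffusion equations of KPP type. *Invent. Math.* **184**, 405–453.

Neveu, J. (1988). Multiplicative martingales for spatial branching processes. In *Seminar on Stochastic Processes, 1987*, Birkhäuser, 223–242.

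Tourniaire, J. (2024). A branching particle system as a model of semipushed fronts. *Ann. Probab.* **52**.
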